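# Wave operators for extensions of symmetric operators without compactness: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cherednichenko, Kiselev and Silva proved that wave operators for non-selfadjoint extensions of a symmetric operator exist and are complete if $S-I$ is compact up to the real line, where $S$ is a characteristic function. We replace this hypothesis by necessary and sufficient conditions. For a fixed reference operator we assume only that $I+S(\lambda)$ is Fredholm almost everywhere. For a reference operator with generic coupling constant we assume nothing about $S$. The wave operators then always exist in the mean over the coupling, and we characterise completeness through the powers of $S(\lambda)$. We give an application to Schrödinger operators, and an example showing that convergence in the mean cannot be improved in general.

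## 1. Introduction

Let $A$ be a simple symmetric operator with boundary triple $(\mathcal K,\Gamma_1,\Gamma_0)$ and Weyl function $M$. Let $A_\varkappa$ be its extension given by $\Gamma_1f=\frac12\alpha\varkappa\alpha\Gamma_0f$, where $\alpha\ge0$ and $\varkappa$ are bounded and $\ker\alpha=0$. Let $S$ be the characteristic function of $A_{iI}$.

The main theorem of [CKS], Theorem 6.3, assumes that $A_\varkappa$ has a regular point in each half-plane and that $S-I$ is compact up to the real line. It concludes that the wave operators of $(A_\varkappa,A_0)$ exist on dense subsets of the absolutely continuous subspaces and have dense ranges. The scattering matrix is computed there for $\alpha=\sqrt2I$, and general $\alpha$ is left open.

**Other known results.** The method is Naboko's [N1, N2]; see [CEKRS] for later developments. Ryzhov [R] gives sufficient conditions for local wave operators when the characteristic functions of both operators have strong boundary values. The results of [FF, St, Fr] rest on relative smoothness or limiting absorption. For self-adjoint extensions, [BMN] computes the scattering matrix when the resolvent difference is of trace class. The paper [MN] proves unitary equivalence of the absolutely continuous parts when this difference is compact and $M$ has weak boundary values. All these conditions are only sufficient.

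**What is new.** To my knowledge the following results are new.

* Theorem A is an exact criterion for the conclusion of [CKS], under a Fredholm assumption that concerns only the reference operator. In particular, compactness can be weakened to $\|S(\lambda)-I\|_{\rm ess}<2/(1+\|\varkappa\|)$.
* Theorem B, the main result, makes no assumption on $S$. For generic coupling it proves existence of the wave operators on all smooth vectors, and gives necessary and sufficient conditions for completeness.
* The limits in Theorem B are taken in the mean over the coupling. Under a logarithmic condition they exist for almost every coupling, which yields Corollary C on Schrödinger operators. Proposition D shows that this condition cannot simply be dropped.

**Borrowed ideas.** Section 3 adapts Pavlov's dilation [P] and Naboko's description of smooth vectors [N1]. Averaging over a Cauchy-distributed coupling goes back to Lloyd [L] and is related to Aleksandrov's spectral averaging (see [LT]). Safronov [Sa] proved results on absolutely continuous spectrum for almost every coupling. Denisov and Mohamed [DM] used the Rademacher–Menshov method for wave operators.

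## 2. Setting and results

Hilbert spaces are separable, and inner products are linear in the first argument. We write
$$\hat\varphi(\lambda)=(2\pi)^{-1/2}\int_{\mathbb R} e^{i\lambda t}\varphi(t)\,dt,\qquad \tilde\varphi(z)=\pm i\int_{\mathbb R_\pm}e^{izt}\varphi(t)\,dt\quad(z\in\mathbb C_\pm).$$
For $\varphi\in L^2$ we have $\tilde\varphi(z)=(2\pi)^{-1/2}\int\hat\varphi(\lambda)(\lambda-z)^{-1}d\lambda$.

### The operators

Let $H_0$ be self-adjoint in $\mathcal H$, with resolvent $R_0(z)$. Let $G:\operatorname{dom}H_0\to E$ be bounded in the graph norm, and put $\gamma(z)=(GR_0(\bar z))^*$. Let $N:\mathbb C\setminus\mathbb R\to\mathcal B(E)$ satisfy
$$N(z)-N(w)^*=(z-\bar w)\gamma(w)^*\gamma(z).$$
Let $\mathcal T$ be the set of $(f,f',p,q)\in\mathcal H^2\times E^2$ such that
$$f=R_0(z)h-\gamma(z)p,\qquad q=GR_0(z)h-N(z)p,\qquad\text{where }h=f'-zf.\tag{1}$$
By the resolvent identity, $\mathcal T$ does not depend on $z\notin\mathbb R$. Substituting (1) gives Green's identity
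$$\operatorname{Im}(f',f)=\operatorname{Im}(p,q).\tag{2}$$

For $\varkappa\in\mathcal B(E)$, define $H_\varkappa:f\mapsto f'$ by the boundary condition $p=\varkappa q$. Call $z\notin\mathbb R$ *regular* for $\varkappa$ if $I+\varkappa N(z)$ is invertible. Then (1) with $p=\varkappa q$ has the unique solution $q=q_\varkappa(z)h$, $f=R_\varkappa(z)h$, where
$$q_\varkappa(z)=(I+N(z)\varkappa)^{-1}GR_0(z),\qquad R_\varkappa(z)=R_0(z)-\gamma(z)\varkappa q_\varkappa(z).$$
Call $\varkappa$ *admissible* if $H_\varkappa$ is single-valued and there is a regular point in each half-plane. We make two standing assumptions.

* **Regularity.** Every self-adjoint $\varkappa$ is admissible, with all non-real points regular. Then $H_\varkappa$ is self-adjoint by (2).
* **Simplicity.** The spaces $\gamma(z)E$ span $\mathcal H$. This loses nothing, since their orthogonal complement reduces every $H_\varkappa$, and $H_\varkappa=H_0$ there.

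**Example 1: the setting of [CKS].** Take $E=\mathcal K$, $H_0=A_0$, $G=\alpha\Gamma_0/\sqrt2$ and $N=-\frac12\alpha M^{-1}\alpha$. By Green's formula, $-\gamma(z)p$ is the element $g\in\ker(A^*-z)$ with $\Gamma_1g=\alpha p/\sqrt2$. Hence $\mathcal T$ is described by
$$f'=A^*f,\qquad \Gamma_1f=\alpha p/\sqrt2,\qquad q=\alpha\Gamma_0f/\sqrt2 .$$
Thus $H_\varkappa=A_\varkappa$, and the regular points are the non-real points of its resolvent set. Both standing assumptions hold.

**Example 2.** If $G$ is bounded and $N=GR_0G^*$, then $q=Gf$ and $H_\varkappa=H_0+G^*\varkappa G$. Regularity holds.

Any self-adjoint $H_\varkappa$ can serve as the base operator. Indeed, replacing $p$ by $p-\varkappa q$ turns (1) into equations of the same form, with $R_0,GR_0,\gamma,N$ replaced by
$$R_\varkappa,\quad q_\varkappa,\quad \gamma_\varkappa=\gamma(I+\varkappa N)^{-1},\quad N_\varkappa=N(I+\varkappa N)^{-1}.\tag{3}$$

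### Smooth vectors and completeness

Let $\varkappa$ be admissible. A vector $u$ is *smooth*, written $u\in\mathcal S_\varkappa$, if there is $q\in L^2(\mathbb R;E)$ with $\tilde q(z)=q_\varkappa(z)u$ at all regular $z$. By the Paley–Wiener theorem this is the set in [CKS, Corollary 4.4]. Its closure is the absolutely continuous subspace used there for non-selfadjoint extensions.

For smooth $u$, we write $e^{-itH_\varkappa}u$ for the bounded continuous function $u(t)$ with $\tilde u(z)=R_\varkappa(z)u$ at all regular $z$. It exists by Lemma 2 and agrees with [CKS, Proposition 6.1]. For self-adjoint $H$ put
$$W_\pm(H,H_\varkappa)u=\lim_{t\to\pm\infty}e^{itH}e^{-itH_\varkappa}u .$$
We call this operator *complete* if it is defined on all of $\mathcal S_\varkappa$, is injective, and has range dense in $\mathcal H_{ac}(H)$. Its inverse is then $W_\pm(H_\varkappa,H)$. So completeness gives the conclusion of [CKS, Theorem 6.3].

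The characteristic function is the contraction
$$S(z)=(I+iN(z))(I-iN(z))^{-1},\qquad z\in\mathbb C_+ .$$
In Example 1 it is the function $S$ of [CKS]. Its strong boundary values $S(\lambda)$ always exist almost everywhere. On the real line put $S_+=S$, $S_-=S^*$ and
$$\Delta_\pm=(I-S_\pm^*S_\pm)^{1/2},\qquad \mathcal D_\pm(\lambda)=\overline{\operatorname{ran}}\,\Delta_\pm(\lambda),\qquad \mathscr X_\pm=\int^\oplus\mathcal D_\pm(\lambda)\,d\lambda,$$
$$\chi^\pm=\tfrac12(I\pm i\varkappa),\qquad D_\pm=\chi^\mp+\chi^\pm S_\mp .$$
Let $P(\lambda)$ be the projection onto the singular subspace of the unitary part of the contraction $S(\lambda)$. Our two conditions are the following.

* $(\mathrm I_\pm)$ For a.e. $\lambda$, the operator $D_\pm(\lambda)$ is injective, and $\{x\in\mathcal D_\pm(\lambda):\chi^\pm\Delta_\pm(\lambda)x\in\operatorname{ran}D_\pm(\lambda)\}$ is dense in $\mathcal D_\pm(\lambda)$.
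* $(\mathrm{II}_\pm)$ For a.e. $\lambda$, $S_\pm(\lambda)^n(I-P(\lambda))\to0$ strongly as $n\to\infty$.

### Results

Let $W_e(T)$ be the essential numerical range, that is, the intersection of the closed numerical ranges of all compact perturbations of $T$.

**Theorem A (fixed reference operator).** *Let $\varkappa$ be admissible.*

1. *Suppose $I+S(\lambda)$ is Fredholm for a.e. $\lambda$. Then $W_\pm(H_0,H_\varkappa)$ exists on all of $\mathcal S_\varkappa$. It is complete if and only if $(\mathrm I_\pm)$ holds.*
2. *Suppose in addition that the regular points are dense in $\mathbb C$, and that $0\notin W_e(D_\pm(\lambda))$ a.e. for both signs. Then both wave operators $W_\pm$ are complete. Put $N(\lambda)=N(\lambda+i0)$ and $Z=(\operatorname{Im}N)^{1/2}$. In a spectral representation of $H_0^{ac}$ on $\int^\oplus\overline{\operatorname{ran}}\,Z(\lambda)\,d\lambda$, the scattering operator $W_+W_-^{-1}$ acts as multiplication by*
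$$I-2iZ(\lambda)(I+\varkappa N(\lambda))^{-1}\varkappa Z(\lambda).$$
3. *All the hypotheses of 1 and 2 hold if $\|S(\lambda)-I\|_{\rm ess}<2/(1+\|\varkappa\|)$ for a.e. $\lambda$.*

The hypothesis of [CKS] gives $\|S(\lambda)-I\|_{\rm ess}=0$, so part 3 contains their theorem. It is strictly stronger: take $\dim\mathcal K=\infty$, $M=iI$ in $\mathbb C_+$, and $\alpha$ a small positive scalar. The formula in part 2 has the form familiar from the self-adjoint theory [BMN], and it covers every $\alpha$.

For real $s$ write $H_s=H_{sI}$, and put
$$d\nu(s)=\frac{ds}{\pi(1+s^2)},\qquad \zeta_s=\frac{s+i}{s-i}.$$
The map $s\mapsto\zeta_s$ carries $\nu$ to normalised Lebesgue measure on the unit circle $\mathbb T$.

**Theorem B (generic reference operator, no assumption on $S$).** *Let $\varkappa$ be admissible.*

1. *For every $u\in\mathcal S_\varkappa$, the function $s\mapsto e^{itH_s}e^{-itH_\varkappa}u$ converges in $L^2(\nu;\mathcal H)$ as $t\to\pm\infty$. Along suitable sequences $t_n\to\pm\infty$ it converges for a.e. $s$ and all $u$ at once; this defines $W_\pm(H_s,H_\varkappa)$. If the function $q$ associated with $u$ satisfies*
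$$\int\|q(t)\|^2\log^2(2+|t|)\,dt<\infty,\tag{4}$$
*then the full limits exist for a.e. $s$.*
2. *$W_\pm(H_s,H_\varkappa)$ is complete for a.e. $s$ if and only if $(\mathrm I_\pm)$ and $(\mathrm{II}_\pm)$ hold.*
3. *The functions $(s,r)\mapsto e^{itH_s}e^{-itH_r}P_{ac}(H_r)u$ converge in $L^2(\nu\times\nu;\mathcal H)$ as $t\to\pm\infty$ for every $u\in\mathcal H$ if and only if $(\mathrm{II}_\pm)$ holds. The limit is then unitary from $\mathcal H_{ac}(H_r)$ onto $\mathcal H_{ac}(H_s)$ for a.e. $(s,r)$.*
4. *If $(\mathrm{II}_+)$ and $(\mathrm{II}_-)$ hold, then for a.e. $(s,r)$ the scattering operator of $(H_s,H_r)$ is $\Theta(\zeta_r)^*\Theta(\zeta_s)$, in a spectral representation of $H_r^{ac}$ on $\mathscr X_-$. Here*
$$\Theta(w)=-S^*+w\Delta_+(I-wS)^{-1}\Delta_-:\ \mathscr X_-\to\mathscr X_+,\qquad |w|<1,$$
*is multiplication by the Sz.-Nagy–Foias characteristic function of $S(\lambda)^*$, and its values on $\mathbb T$ are strong radial limits.*

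Both conditions $(\mathrm{II}_\pm)$ hold if $\sigma(S(\lambda))\cap\mathbb T$ has measure zero for a.e. $\lambda$ [SF, Proposition II.6.7]. By dominated convergence, part 3 shows that $(\mathrm{II}_\pm)$ is also necessary for the classical wave operators to exist for a.e. pair $(s,r)$.

**Corollary C.** *Let $V\in L^\infty(\mathbb R^d)$ be real, with positive and negative parts $V_\pm\ge0$, and suppose*
$$\int_{\mathbb R^d}|V(x)|\,\frac{\log^2(2+|x|)}{(1+|x|)^{d-1}}\,dx<\infty .$$
*Then the strong limits of $e^{it(-\Delta+s_1V_++s_2V_-)}e^{it\Delta}$ as $t\to\pm\infty$ exist for a.e. $(s_1,s_2)$. In particular, if $V\ge0$, the wave operators for $-\Delta+sV$ exist for a.e. $s$.*

The classical condition from Cook's method, valid for every coupling, is $\int V^2(1+|x|)^{2-d+\varepsilon}dx<\infty$. For indicators of sparse sets, Corollary C gains a full power of $|x|$. By contrast, Simon's condition $\int V^2(1+|x|)^{1-d}dx<\infty$ does not even ensure continuous spectrum for $-\Delta+V$ [BY].

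**Proposition D.** *There are a self-adjoint $H_0$ and a bounded $V\ge0$ such that $\int\|V^{1/2}e^{-itH_0}u\|^2dt<\infty$ for a dense set of $u$, but $e^{it(H_0+sV)}e^{-itH_0}$ has no strong limit as $t\to+\infty$ for any real $s\ne0$.*

In this example the limits in the mean exist by Theorem B(1), whose proof does not use simplicity.

## 3. The dilation

On $\mathcal T$ put $a=(p+iq)/\sqrt2$ and $b=(p-iq)/\sqrt2$. Then (2) reads $2\operatorname{Im}(f',f)=\|a\|^2-\|b\|^2$, and $p=\varkappa q$ reads $\chi^+a+\chi^-b=0$. Since $I\mp iN(z)$ is invertible in $\mathbb C_\pm$, equations (1) give the following.

**(U)** For $z\in\mathbb C_+$, each pair $(h,a)$ determines exactly one element of $\mathcal T$, and $b=S(z)a$ if $h=0$. For $z\in\mathbb C_-$, each pair $(h,b)$ determines exactly one element.

Let $\mathscr H=L^2(\mathbb R_+;E)\oplus\mathcal H\oplus L^2(\mathbb R_-;E)$, and let $J:\mathscr H\to\mathcal H$ be the coordinate projection. Define
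$$\mathcal L(v_+,f,v_-)=(iv_+',f',iv_-')$$
whenever $v_\pm\in H^1$ and $(f,f',p,q)\in\mathcal T$ with $a=v_+(0)$, $b=v_-(0)$.

This operator is single-valued by (1) and symmetric by (2). For $z\in\mathbb C_+$ we can solve $(\mathcal L-z)(v_+,f,v_-)=\Psi$ for any $\Psi$. The first equation determines $v_+$, then (U) gives $f$ and $b$, and the last equation has an $H^1$ solution with $v_-(0)=b$. For $z\in\mathbb C_-$ we argue in the opposite order. So $\mathcal L$ is self-adjoint.

**Lemma 1.** *There are isometries $\iota_a,\iota_b:L^2(\mathbb R;E)\to\mathscr H$ with the following properties. For $\Psi\in\mathscr H$ put $a=\iota_a^*\Psi$, $b=\iota_b^*\Psi$ and $u(t)=Je^{-it\mathcal L}\Psi$, and define $p,q$ from $a,b$ as above.*

(i) *Replacing $\Psi$ by $e^{-it\mathcal L}\Psi$ replaces $a,b$ by $a(t+\cdot),b(t+\cdot)$. Moreover,*
$$e^{it\mathcal L}J^*u(t)=\Psi-\iota_a(1_{(t,\infty)}a)-\iota_b(1_{(-\infty,t)}b).\tag{5}$$
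*As $t\to\pm\infty$ this tends to $\Pi_\pm\Psi$, where $\Pi_+=I-\iota_b\iota_b^*$ and $\Pi_-=I-\iota_a\iota_a^*$. In particular $\|u(t)\|\to\|\Pi_\pm\Psi\|$.*

(ii) *For non-real $z$, the vectors $\tilde u(z),\tilde p(z),\tilde q(z)$ satisfy (1) with $h=u(0)$.*

(iii) *The space $\operatorname{ran}\Pi_\pm$ can be identified unitarily with $\mathscr X_\pm$ so that $\mathcal L$ becomes multiplication by $\lambda$, and the image $x_\pm$ of $\Pi_\pm\Psi$ satisfies*
$$\hat a-S^*\hat b=\Delta_+x_+,\qquad \hat b-S\hat a=\Delta_-x_- .\tag{6}$$
*The maps $\Psi\mapsto(\hat b,x_+)$ and $\Psi\mapsto(\hat a,x_-)$ are unitary onto $L^2(\mathbb R;E)\oplus\mathscr X_\pm$.*

*Proof.* Let $\Psi\in\operatorname{dom}\mathcal L$. The outer components of $e^{-it\mathcal L}\Psi$ solve $\partial_tv=\partial_xv$. Denoting their boundary values by $a(t)$ and $b(t)$, we get
$$e^{-it\mathcal L}\Psi=\big(a(t+\cdot)|_{\mathbb R_+},\,u(t),\,b(t+\cdot)|_{\mathbb R_-}\big).$$
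So $\Psi\mapsto a$ and $\Psi\mapsto b$ extend to contractions $\mathscr H\to L^2(\mathbb R;E)$ that intertwine the group with translations. Let $\iota_a,\iota_b$ be their adjoints. On $L^2(\mathbb R_+;E)$ and $L^2(\mathbb R_-;E)$ respectively, these are the natural embeddings. By translation they are isometries, and (i) follows.

For $\Psi\in\operatorname{dom}\mathcal L$, the integral $(\mathcal L-z)^{-1}\Psi=\pm i\int_{\mathbb R_\pm}e^{izt}e^{-it\mathcal L}\Psi\,dt$ converges in the graph norm. Taking boundary values gives (ii), which extends to all $\Psi$ by continuity.

If $\Psi=(\varphi,0,0)$, then $a=\varphi$, $u(0)=0$, and $b=0$ on $\mathbb R_-$. By (ii) and (U), $\hat b=S\hat\varphi$. By translation, $\iota_b^*\iota_a$ is the Fourier multiplier $S$. Hence $\|\Pi_+\iota_a\varphi\|=\|\Delta_+\hat\varphi\|$ for all $\varphi$.

If $a=b=0$, then (ii) gives $GR_0(z)u(0)=0$ for all $z$, so $\Psi=0$ by simplicity. Thus the ranges of $\iota_a$ and $\iota_b$ span $\mathscr H$, and $\Pi_+\iota_a\varphi\mapsto\Delta_+\hat\varphi$ extends to the required unitary map. Computing $(\Pi_+\Psi,\iota_a\varphi)$ in two ways gives the first relation in (6). The other sign is symmetric. ∎

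Let $\mathscr N_\varkappa=\{\Psi:p(t)=\varkappa q(t)\text{ a.e.}\}$. This closed subspace reduces $\mathcal L$. By Lemma 1(ii), for any bounded $\varkappa$, any $\Psi\in\mathscr N_\varkappa$ and any regular $z$,
$$\tilde u(z)=R_\varkappa(z)u(0),\qquad \tilde q(z)=q_\varkappa(z)u(0).\tag{7}$$

**Lemma 2.** *Let $\varkappa$ be admissible. Then $J$ maps $\mathscr N_\varkappa$ bijectively onto $\mathcal S_\varkappa$, and $e^{-itH_\varkappa}J\Psi=u(t)$. The map $\mathscr N_\varkappa\ni\Psi\mapsto x_\pm\in\mathscr X_\pm$ is injective with dense range if and only if $(\mathrm I_\pm)$ holds.*

*Proof.* By (7), $J\Psi$ is smooth with evolution $u(t)$. If $J\Psi=0$, then $\tilde q$ vanishes on an open subset of each half-plane. So $q=p=0$ and $\Psi=0$.

Conversely, let $u$ be smooth, with associated function $q^\circ$. Put $p^\circ=\varkappa q^\circ$, form $a^\circ$ and $b^\circ$, and let $\Psi=(a^\circ|_{\mathbb R_+},u,b^\circ|_{\mathbb R_-})$. At regular $z\in\mathbb C_+$, the pairs $(\tilde a,\tilde b)$ and $(\tilde a^\circ,\tilde b^\circ)$ both come from elements of $\mathcal T$ with $h=u$, and $\tilde a=\tilde a^\circ$. By (U), $\tilde b=\tilde b^\circ$ there, so $b=b^\circ$ on $\mathbb R_+$. Likewise $a=a^\circ$ on $\mathbb R_-$. Hence $\Psi\in\mathscr N_\varkappa$.

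By (6), in the coordinates $(\hat b,x_+)$ the space $\mathscr N_\varkappa$ is given by $D_+\hat b+\chi^+\Delta_+x_+=0$. It is therefore the direct integral of the pointwise solution spaces, and $\Psi\mapsto x_+$ is a decomposable operator. Such an operator is injective, or has dense range, exactly when almost all of its fibres do. This is $(\mathrm I_+)$. For the other sign use $D_-\hat a+\chi^-\Delta_-x_-=0$. ∎

## 4. Proof of Theorem B

### Step 1. Averaging over the coupling

Let $z\in\mathbb C_\pm$ and let $\sigma$ be a scalar with $\mp\operatorname{Im}\sigma\ge0$. Then $z$ is regular for $\sigma I$. For real $\sigma$ this is assumed, and otherwise $\sigma^{-1}+N(z)$ has uniformly definite imaginary part.

The function $\sigma\mapsto R_\sigma(z)$ is analytic up to the real line, and $\|R_\sigma(z)\|\le|\operatorname{Im}z|^{-1}$ by (2). Writing $\nu_\sigma$ for the harmonic measure at a non-real $\sigma$, we obtain
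$$R_\sigma(z)=\int R_s(z)\,d\nu_\sigma(s).\tag{8}$$
Continuity in $s$ also makes $e^{itH_s}$ and $P_{ac}(H_s)$ strongly measurable in $s$.

For $\Psi=J^*u$ we have $a=0$ on $\mathbb R_+$, so $\tilde p=-i\tilde q$ in $\mathbb C_+$. Hence $\tilde u(z)=R_{-i}(z)u$ there. Since $\nu_{-i}=\nu$, formula (8) and uniqueness of the Laplace transform give
$$\int e^{-itH_s}\,d\nu(s)=Je^{-it\mathcal L}J^*$$
for $t\ge0$. Taking adjoints gives it for all $t$. Expanding the squares, we get the key identity: for all $u_1,u_2\in\mathcal H$ and $t_1,t_2\in\mathbb R$,
$$\int\|e^{it_1H_s}u_1-e^{it_2H_s}u_2\|^2d\nu(s)=\|e^{it_1\mathcal L}J^*u_1-e^{it_2\mathcal L}J^*u_2\|^2.\tag{9}$$

### Step 2. Existence

Consider the contractions $\Omega^t(s)=e^{itH_s}Je^{-it\mathcal L}$. By (5) and (9),
$$\int\|\Omega^{t_2}(s)\Psi-\Omega^{t_1}(s)\Psi\|^2d\nu(s)\le\mu([t_1,t_2]),\qquad d\mu=2(\|a\|^2+\|b\|^2)\,dt.\tag{10}$$
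So $\Omega^t(\cdot)\Psi$ converges in $L^2(\nu;\mathcal H)$ as $t\to\pm\infty$.

A diagonal argument over a countable dense set of $\Psi$ gives $t_n\to\pm\infty$ such that $\Omega^{t_n}(s)$ has a strong limit $\Omega_\pm(s)$ for a.e. $s$. By Lemma 1(i), $\|\Omega_\pm(s)\Psi\|=\|\Pi_\pm\Psi\|$. We also have
$$\Omega^{t+\tau}(s)=e^{i\tau H_s}\Omega^t(s)e^{-i\tau\mathcal L}.\tag{11}$$
Passing to the limit for rational $\tau$ shows that $\Omega_\pm(s)$ intertwines $\mathcal L$ and $H_s$ for a.e. $s$.

We may therefore regard $\Omega_\pm(s)$ as an isometry of $\mathscr X_\pm$ onto a reducing subspace of $\mathcal H_{ac}(H_s)$. By Lemma 2,
$$W_\pm(H_s,H_\varkappa)J\Psi=\Omega_\pm(s)x_\pm,\qquad\Psi\in\mathscr N_\varkappa.\tag{12}$$

Now assume (4), so that $\int\log^2(2+|t|)\,d\mu<\infty$. Put $Y(t)=\Omega^t(s)\Psi$. For an integer $n\in(2^k,2^{k+1}]$, the interval $[2^k,n]$ is a union of at most $k+1$ dyadic intervals of distinct integer lengths. Cauchy–Schwarz and (10) give
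$$\int\max_{2^k\le n\le2^{k+1}}\|Y(n)-Y(2^k)\|^2d\nu\le(k+1)^2\mu([2^k,2^{k+1}]).$$
Also $\int\|Y(2^k)-\Omega_+(s)\Psi\|^2d\nu\le\mu([2^k,\infty))$. Both bounds are summable in $k$, so $Y(n)\to\Omega_+(s)\Psi$ for a.e. $s$.

The same argument applies to $e^{-i\tau\mathcal L}\Psi$ for each rational $\tau$. Hence, for a.e. $s$, the contractions $\Omega^n(s)$ converge uniformly on the compact set $\{e^{-i\tau\mathcal L}\Psi:0\le\tau\le1\}$. By (11) and intertwining, $Y(t)\to\Omega_+(s)\Psi$. The case $t\to-\infty$ is the same. This proves part 1.

### Step 3. The adjoint of $\Omega_\pm(s)$

Fix $e\in E$. For scalars $\sigma$ in a neighbourhood of $\mathbb R$ put
$$g_\sigma=\sqrt\pi\,(\sigma-i)\,\gamma(i)(I+\sigma N(i))^{-1}e .$$
For $|w|<1$ define $k_\pm(w)\in\mathscr X_\pm$ by
$$k_\pm(w)(\lambda)=(\lambda-i)^{-1}\Delta_\pm(\lambda)(I-wS_\pm(\lambda))^{-1}e .$$
The series $\sum_n\|\Delta_\pm S_\pm^ne\|^2$ telescopes. So $k_\pm\in H^2(\mathbb D;\mathscr X_\pm)$, and
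$$\|k_\pm\|_{H^2}^2=\int\Big(\|e\|^2-\lim_n\|S_\pm(\lambda)^ne\|^2\Big)\frac{d\lambda}{1+\lambda^2}.\tag{13}$$
We claim that for a.e. $s$,
$$\Omega_+(s)^*g_s=k_+(\zeta_s),\qquad \Omega_-(s)^*g_s=\bar\zeta_s\,k_-(\bar\zeta_s).\tag{14}$$

Let $x\in\mathscr X_+$ and $\operatorname{Im}\sigma>0$, and put $\eta=(\sigma-i)/(\sigma+i)$. The condition $p=\sigma q$ means $b=\eta a$. By (6), there is $\Psi_\sigma\in\mathscr N_\sigma$ with $x_+=x$ and
$$\hat a=(I-\eta S^*)^{-1}\Delta_+x .$$

For any element of $\mathscr N_\sigma$, formulas (7) and (8) with $z\in\mathbb C_-$ give $\int e^{itH_s}u(0)\,d\nu_\sigma(s)=u(-t)$ for $t\ge0$. Applied to $e^{-it\mathcal L}\Psi_\sigma$, this reads $\int\Omega^t(s)\Psi_\sigma\,d\nu_\sigma(s)=J\Psi_\sigma$. Letting $t\to+\infty$, we obtain
$$J\Psi_\sigma=\int\Omega_+(s)x\,d\nu_\sigma(s).\tag{15}$$

Next use (7) at $z=-i$, together with $(\sigma+i)q=\sqrt2\,a$:
$$(J\Psi_\sigma,g_{\bar\sigma})=\sqrt\pi\,(\sigma+i)(\tilde q(-i),e)=\int\frac{(\hat a(\lambda),e)}{\lambda+i}\,d\lambda .\tag{16}$$
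The right side equals $(x,k_+(\bar\eta))$. Let $\sigma=s+i\varepsilon$ with $\varepsilon\downarrow0$. Fatou's theorem, applied to (15) and to $k_+$, gives $(\Omega_+(s)x,g_s)=(x,k_+(\zeta_s))$ for a.e. $s$. Taking $x$ in a countable dense set proves the first formula in (14).

For the second, take $x\in\mathscr X_-$ and $\operatorname{Im}\sigma<0$. The element of $\mathscr N_\sigma$ with $x_-=x$ has $\hat a=\zeta_\sigma(I-\zeta_\sigma S)^{-1}\Delta_-x$. Formula (15) holds with $\Omega_-$, by the same argument with $z\in\mathbb C_+$. Formula (16) holds for $\sigma=s-i\varepsilon$ with $\varepsilon$ small, since $-i$ is then regular. Letting $\varepsilon\downarrow0$ completes the proof of (14).

### Step 4. The absolutely continuous mass

For $z\in\mathbb C_+$ and $w\in\overline{\mathbb D}\setminus\{1\}$ put
$$\Phi(z,w)=\big((I+wS(z))(I-wS(z))^{-1}e,e\big),\qquad\text{so that }\operatorname{Re}\Phi\ge0 .$$
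The inverse exists for $w=\zeta_s$ because $(I-\zeta_sS)(I-iN)=(1-\zeta_s)(I+sN)$. This identity also gives
$$\operatorname{Re}\Phi(z,\zeta_s)=(1+s^2)\operatorname{Im}(N_s(z)e,e)=(1+s^2)\operatorname{Im}z\,\|\gamma_s(z)e\|^2 .$$

By (3), $\gamma_s(z)=(H_s-i)R_s(z)\gamma_s(i)$. So $\operatorname{Re}\Phi(\cdot,\zeta_s)$ is the Poisson integral of $(1+\lambda^2)$ times the spectral measure of $g_s$ for $H_s$. Therefore
$$\|P_{ac}(H_s)g_s\|^2=\int\operatorname{Re}\Phi(\lambda+i0,\zeta_s)\frac{d\lambda}{1+\lambda^2}.\tag{17}$$

For $|w|<1$, define $\Phi_\lambda(w)$ like $\Phi(z,w)$, with $S(\lambda)$ in place of $S(z)$. We claim that
$$\Phi(\lambda+i0,\zeta)=\lim_{\rho\uparrow1}\Phi_\lambda(\rho\zeta)\quad\text{for a.e. }(\lambda,\zeta)\in\mathbb R\times\mathbb T.\tag{18}$$
The function $\psi=(1+\Phi)^{-1}$ is bounded and analytic on $\mathbb C_+\times\mathbb D$. So it is the double Poisson integral of some $\psi^*\in L^\infty(\mathbb R\times\mathbb T)$.

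Apply Fatou's theorem in $w$ for a countable dense set of $z$, and use continuity in $z$. This shows that, for a.e. $\zeta$, $\psi(\cdot,\zeta)$ is the Poisson integral of $\psi^*(\cdot,\zeta)$. In the same way, for a.e. $\lambda$, $(1+\Phi_\lambda)^{-1}$ is the Poisson integral of $\psi^*(\lambda,\cdot)$. Both sides of (18) are finite a.e., and so both equal $1/\psi^*-1$.

The function $\operatorname{Re}\Phi_\lambda(\bar w)$ is the Poisson integral of the spectral measure of $e$ for the minimal unitary dilation of $S(\lambda)$. The minimal unitary dilation of a completely non-unitary contraction is absolutely continuous [SF, Theorem II.6.4]. So the absolutely continuous part of this measure has mass $\|e\|^2-\|P(\lambda)e\|^2$. Integrating (17) and using (18), we get
$$\int\|P_{ac}(H_s)g_s\|^2d\nu(s)=\int\big(\|e\|^2-\|P(\lambda)e\|^2\big)\frac{d\lambda}{1+\lambda^2}.$$

Subtracting (13) and using (14) gives an exact formula for the failure of completeness:
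$$\int\big\|\big(P_{ac}(H_s)-\Omega_\pm(s)\Omega_\pm(s)^*\big)g_s\big\|^2d\nu(s)=\int\lim_n\|S_\pm(\lambda)^n(I-P(\lambda))e\|^2\frac{d\lambda}{1+\lambda^2}.\tag{19}$$
The operator on the left is a projection commuting with $H_s$. Since $\gamma_s(z)E=\gamma(z)E$, simplicity shows that the vectors $g_s$, for $e$ in a countable dense set, form a cyclic set for $H_s$. Hence
$$\operatorname{ran}\Omega_\pm(s)=\mathcal H_{ac}(H_s)\ \text{for a.e. }s\quad\Longleftrightarrow\quad(\mathrm{II}_\pm).\tag{20}$$
Together with (12) and Lemma 2, this proves part 2.

### Step 5. Part 3

Here we regard $\Omega_\pm(s)$ as partial isometries on $\mathscr H$. Since $e^{itH_s}e^{-itH_r}\Omega^t(r)=\Omega^t(s)$, we have
$$e^{itH_s}e^{-itH_r}\Omega_\pm(r)\Psi\to\Omega_\pm(s)\Psi\quad\text{in }L^2(\nu\times\nu;\mathcal H).$$
By approximation with simple functions, this remains true for $\Psi=\Psi(r)$ in $L^2(\nu;\mathscr H)$. If $(\mathrm{II}_\pm)$ holds, take $\Psi(r)=\Omega_\pm(r)^*u$. By (20), the required limit exists and equals $\Omega_\pm(s)\Omega_\pm(r)^*u$.

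Conversely, suppose the limit exists. By (9), the functions
$$\Psi_t(r)=e^{it\mathcal L}J^*e^{-itH_r}P_{ac}(H_r)u$$
converge in $L^2(\nu;\mathscr H)$ to some $\Psi(r)$. Since $\Omega^t(r)\Psi_t(r)=P_{ac}(H_r)u$, we get $P_{ac}(H_r)u=\Omega_\pm(r)\Psi(r)$ for a.e. $r$. Taking $u$ in a countable dense set and applying (20) gives $(\mathrm{II}_\pm)$.

### Step 6. Part 4

The function $\Theta$ is contractive and satisfies $\Theta(w)\Delta_-=\Delta_+(I-wS)^{-1}(w-S^*)$ [SF, §VI.1]. With $e'=(I-P(\lambda))e$, this gives
$$\Theta(w)k_-(\bar w)-wk_+(w)=-\frac{1-|w|^2}{\lambda-i}\,\Delta_+(I-wS)^{-1}(I-\bar wS^*)^{-1}S^*e'.$$
By Cauchy–Schwarz, $\|\Delta_+(I-wS)^{-1}\|^2\le(1-|w|^2)^{-1}$. So the mean square of the right side over $|w|=\rho$ is at most
$$\int(1-\rho^2)\sum_{n\ge0}\rho^{2n}\|S^{*(n+1)}e'\|^2\frac{d\lambda}{1+\lambda^2}.$$
By $(\mathrm{II}_-)$ this tends to $0$ as $\rho\uparrow1$.

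Now (14) gives $\Omega_+(s)^*g_s=\Theta(\zeta_s)\Omega_-(s)^*g_s$ for a.e. $s$. By cyclicity, $\Omega_+(s)^*\Omega_-(s)=\Theta(\zeta_s)$. The wave operators are $W_\pm=\Omega_\pm(s)\Omega_\pm(r)^*$, so
$$\Omega_-(r)^*\,W_+^*W_-\,\Omega_-(r)=\Theta(\zeta_r)^*\Theta(\zeta_s).\qquad∎$$

## 5. Proof of Theorem A

The next lemma replaces Naboko's theorem on compact-valued functions [N2, Theorem 3], on which [CKS] relies.

**Lemma 3.** *Let $D:\mathbb C_+\to\mathcal B(E)$ be bounded and analytic, with $D(z)$ injective for a dense set of $z$. Suppose $0\notin W_e(D(\lambda))$ a.e. Then for a.e. $\lambda$ the operator $D(\lambda)$ is invertible, and $D(\lambda+i\varepsilon)^{-1}\to D(\lambda)^{-1}$ strongly as $\varepsilon\downarrow0$.*

*Proof.* Let $B=cD+K$, where $c\ne0$ is a Gaussian rational and $K$ belongs to a countable set of finite-rank operators dense in the compact operators. Numerical ranges are convex, so the countably many sets $\Lambda=\{\lambda:\operatorname{Re}B(\lambda)\ge I\}$ cover almost all of $\mathbb R$. Fix one of them.

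For measurable $\Lambda'\subset\Lambda$, let $\omega_{\Lambda'}$ be its harmonic measure. Put $\delta=(2+2\|B\|_\infty)^{-1}$ and $U_{\Lambda'}=\{\omega_{\Lambda'}>1-\delta\}$. By the Poisson formula,
$$\operatorname{Re}B(z)\ge\omega_\Lambda(z)-\|B\|_\infty(1-\omega_\Lambda(z))\ge\tfrac12\qquad(z\in U_\Lambda).$$
So $d(z)=\det(I-B(z)^{-1}K)$ is bounded and analytic on $U_\Lambda$.

For a.e. $\lambda\in\Lambda$, the point $\lambda+i\varepsilon$ lies in $U_\Lambda$ for small $\varepsilon$, and $B(\lambda+i\varepsilon)^{-1}\to B(\lambda)^{-1}$ strongly. Then $B^{-1}K$ converges in trace norm. Since $cD=B(I-B^{-1}K)$, it suffices to show that $\Lambda_0=\{\lambda\in\Lambda:d(\lambda)=0\}$ is null.

Suppose it is not. Then $U_{\Lambda_0}$ is a nonempty open set. Choose $C>\sup\log|d|$ and $m>0$, and put
$$v=\max\{C,\ \log|d|+m(\omega_{\Lambda_0}-1+\delta)\}\ \text{ on }U_{\Lambda_0},\qquad v=C\ \text{ elsewhere}.$$
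The function $v$ equals $C$ near $\partial U_{\Lambda_0}\cap\mathbb C_+$, so it is bounded, continuous and subharmonic in $\mathbb C_+$.

Its vertical limits equal $C$ almost everywhere: on $\Lambda_0$ because $d\to0$, and off $\Lambda_0$ because $\omega_{\Lambda_0}\to0$. Hence $v\le C$. Letting $m\to\infty$ gives $d=0$ on $U_{\Lambda_0}$. Then $D(z)$ has a kernel throughout an open set, a contradiction. ∎

**Part 1.** For a contraction $T$ we have $2\operatorname{Re}(I+T)\ge(I+T)^*(I+T)$. So $0\notin W_e(I+T)$ whenever $I+T$ is Fredholm. Lemma 3 therefore applies to $I+S=2(I-iN)^{-1}$. It shows that, for a.e. $\lambda$, $I+S(\lambda)$ is invertible and the strong limit $N(\lambda)$ exists. In particular, $(\mathrm I_\pm)$ hold for $\varkappa=0$.

For $\Psi^0\in\mathscr N_0$ the norm $\|u^0(t)\|$ is constant, so it equals $\|x^0_\pm\|$. By Lemma 2, the map $u^0(0)\mapsto x_\pm^0$ extends to a unitary $F_\pm:\overline{\mathcal S_0}\to\mathscr X_\pm$ that diagonalises $H_0$. Thus $\overline{\mathcal S_0}\subset\mathcal H_{ac}(H_0)$.

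For the reverse inclusion, let
$$\Lambda_n=\{\lambda:|\lambda|\le n,\ \|N(\lambda)\|\le n\},\qquad Q_n=1_{\Lambda_n}(H_0)P_{ac}(H_0).$$
The operator $GQ_n$ is bounded. The spectral measure of $(GQ_n)^*e=(H_0-i)Q_n\gamma(i)e$ has density
$$\pi^{-1}1_{\Lambda_n}(\lambda)\operatorname{Im}(N(\lambda)e,e)\le n\|e\|^2 .$$
By Kato's smoothness criterion [RS, Theorem XIII.25], such a uniform bound on the density implies $\int\|GQ_ne^{-itH_0}u\|^2dt<\infty$ for all $u$. So $\operatorname{ran}Q_n\subset\mathcal S_0$, and $\overline{\mathcal S_0}=\mathcal H_{ac}(H_0)$.

Now let $\Psi\in\mathscr N_\varkappa$. For every $\Psi^0\in\mathscr N_0$, Lemma 1(i) gives
$$\|e^{itH_0}u(t)-F_\pm^{-1}x^0_\pm\|=\|u(t)-u^0(t)\|\to\|x_\pm-x_\pm^0\|\qquad(t\to\pm\infty).$$
The vectors $x^0_\pm$ are dense, so $W_\pm(H_0,H_\varkappa)J\Psi=F_\pm^{-1}x_\pm$. Lemma 2 now gives the criterion.

**Part 2.** The operators $D_-(\lambda)$ and $D_+(\lambda)$ are the boundary values of the bounded analytic functions
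$$D_\mp(z)=(I+\varkappa N(z))(I\mp iN(z))^{-1},\qquad z\in\mathbb C_\pm .$$
These are invertible exactly at the regular points. By Lemma 3 and its analogue in $\mathbb C_-$, both $D_\pm(\lambda)$ are invertible a.e. So $(\mathrm I_\pm)$ hold.

Put $N_-=N(\lambda)$ and $N_+=N(\lambda)^*$. Direct multiplication gives
$$(I\pm iN_\pm)\Delta_\pm^2(I\pm iN_\pm)^*=4Z^2 .$$
By polar decomposition, $(I\pm iN_\pm)\Delta_\pm=\pm2iZU_\pm$ with measurable unitaries $U_\pm(\lambda):\mathcal D_\pm(\lambda)\to\overline{\operatorname{ran}}\,Z(\lambda)$. With $y_\pm=U_\pm x_\pm$, the relations (6) become
$$\hat q+N_\pm\hat p=\sqrt2\,Zy_\pm,\qquad\text{and hence}\qquad y_+=y_--i\sqrt2\,Z\hat p .$$
For $p=0$ this shows $U_+F_+=U_-F_-$, which is the required spectral representation. For $p=\varkappa q$ it gives $\hat p=\sqrt2(I+\varkappa N)^{-1}\varkappa Zy_-$, and the stated formula follows.

**Part 3.** Since $\|S(\lambda)-I\|_{\rm ess}<2$, the operator $I+S(\lambda)$ is Fredholm. Since $D_\pm-I=\chi^\pm(S_\mp-I)$, we have $\|D_\pm(\lambda)-I\|_{\rm ess}<1$, and so $0\notin W_e(D_\pm(\lambda))$.

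If finite-rank projections $P_n$ increase to $I$, then $\|T\|_{\rm ess}=\lim\|T(I-P_n)\|$. The Poisson formula and dominated convergence therefore give $\|D_\pm(z)-I\|_{\rm ess}<1$ throughout the respective half-planes. So each $D_\pm(z)$ is Fredholm, and each is invertible at some point by admissibility. By the analytic Fredholm theorem, the non-regular points are discrete in each half-plane. ∎

## 6. Proofs of Corollary C and Proposition D

**Proof of Corollary C.** Fix $c\in\mathbb R$. In Example 2 take $H_0=-\Delta+cV_-$, $G=|V|^{1/2}$ and $\varkappa=-c1_{\{V<0\}}$. Then $H_\varkappa=-\Delta$ and $H_s=-\Delta+sV_++(s+c)V_-$.

Let the Fourier transform of $u$ lie in $C_c^\infty(\mathbb R^d\setminus\{0\})$. Then $|e^{it\Delta}u(x)|\le C(1+|t|)^{-d/2}$. Outside a region $c_1|t|\le|x|\le c_2|t|$, integration by parts gives the bound $C_n(1+|t|+|x|)^{-n}$ for every $n$. Hence
$$\int|e^{it\Delta}u(x)|^2\log^2(2+|t|)\,dt\le C\,\frac{\log^2(2+|x|)}{(1+|x|)^{d-1}}.$$
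So $u$ is smooth, and $q(t)=Ge^{it\Delta}u$ satisfies (4).

Apply Theorem B(1) to a countable dense set of such $u$. For every $c$, the strong limits then exist for a.e. $s$. The set of couplings for which they exist is Borel, so Fubini's theorem finishes the proof. ∎

**Proof of Proposition D.** The construction uses a logarithmically divergent sum, as in classical examples of divergent Fourier series.

For a bounded, piecewise continuous operator function $V(x)\ge0$, let $U_s$ solve $iU_s'=sV(x)U_s$ with $U_s(0)=I$.

*Claim.* For each $k\ge1$ there are a finite-dimensional space $\mathcal K_k$, a unit vector $e\in\mathcal K_k$, and such a function $V_k$ on a compact interval, with two properties:

* $\|V_k(x)\|\le1/k$ and $\int(V_k(x)e,e)\,dx\le2^{-k}$;
* whenever $1/k\le|s|\le k$, we have $\operatorname{Re}(U_s(x)e,e)\le\frac12$ for some $x$.

Put $\delta=2^{-k}/(4k^2)$. A *pulse of type $j$* is the matrix $v(x)v(x)^*$ on $\mathbb C^2$, for $0\le x\le T$, where
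$$v=(m^{-1/2}\phi,\,1)^\top,\qquad \phi(x)=\sqrt{2\delta}\,n^{-1}e^{(ij-1)x/n}.$$
Solve the equation with initial value $(1,0)^\top$ and eliminate the second component. The first component at time $T$ is then
$$1-\frac1m\Big(is\int_0^T|\phi|^2dx+s^2\iint_{0<y<x<T}\phi(x)\overline{\phi(y)}e^{-is(x-y)}\,dy\,dx\Big)+O(m^{-2}),$$
uniformly for $|s|\le k$. As $T\to\infty$, the bracket tends uniformly to
$$\beta_j(s)=\frac{is\delta}n+\frac{s^2\delta}{1+i(ns-j)} .$$

For $j=-(k+1)n,\dots,kn$ in turn, apply $m$ successive pulses of type $j$. Let each pulse act on its own factor of a tensor product $\mathcal K_k$ of copies of $\mathbb C^2$. Let $e$ be the product of the vectors $(1,0)^\top$. Then $\int(V_ke,e)\,dx\le4k\delta\le2^{-k}$.

After the pulses of type $l$, the number $(U_se,e)$ is within $\frac12$ of $e^{-B_l(s)}$, where $B_l=\sum_{j\le l}\beta_j$. For given $n$, this holds for all $l$ and all $|s|\le k$ once $T$, and then $m$, are large enough.

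For $1/k\le|s|\le k$ and $l=\lfloor ns\rfloor$ we have
$$\operatorname{Im}B_l\le4k^2\delta-\frac{\delta}{k^2}\sum_{j=-(k+1)n}^{l}\frac{ns-j}{1+(ns-j)^2}\le1-\frac\delta{k^2}(\log n-C),$$
with an absolute constant $C$. Choose $n$ so that this is less than $-\pi$. Since $|\beta_j|\le1$, some partial sum has $\operatorname{Im}B_l\in[-3\pi/2,-\pi/2]$, and then $\operatorname{Re}e^{-B_l}\le0$.

Finally, replace $V_k(x)$ by $\varepsilon V_k(\varepsilon x)$. For small $\varepsilon$ this makes the norm at most $1/k$ and the interval longer than $1$, and it preserves the other properties. The claim is proved.

Identify the vectors $e$ for all $k$, and put $\mathcal K_\infty=\mathbb Ce\oplus\bigoplus_k(\mathcal K_k\ominus\mathbb Ce)$. Place the $V_k$, extended by zero to $\mathcal K_\infty$, on consecutive intervals of $\mathbb R_+$, and put $V=0$ on $\mathbb R_-$. Let $H_0=-i\,d/dx$ in $L^2(\mathbb R;\mathcal K_\infty)$. If $y=e$ or $y\in\mathcal K_k\ominus\mathbb Ce$, and $\varphi\in L^2(\mathbb R)$, then
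$$\int\|V^{1/2}e^{-itH_0}(\varphi y)\|^2dt=\|\varphi\|^2\int(V(x)y,y)\,dx<\infty .$$
Such vectors span a dense set.

Since $H_0+sV=U_sH_0U_s^*$, the operator $W(t)=e^{it(H_0+sV)}e^{-itH_0}$ is multiplication by $U_s(x)U_s(x+t)^*$. Let $f=1_{[-1,0]}e$. Because $\|V(x)\|\to0$,
$$\|W(t')f-W(t)f\|^2=2-2\operatorname{Re}(U_s(t')U_s(t)^*e,e)+o(1)\qquad(t,t'\to+\infty).$$
Fix $s\ne0$ and let $t$ be the left end of the $k$-th interval. For large $k$, the claim provides $t'$ in that interval for which the right side is at least $1+o(1)$. So $W(t)f$ does not converge. ∎
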